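\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\BR}{\mathbb R}
\newcommand{\CM}{\mathcal M}
\newcommand{\CE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\CB}{\mathcal B}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FA}{\mathfrak A}
\newcommand{\Wa}{W^{\mathrm{aff}}}
\newcommand{\Mss}{\mathcal M^{\mathrm{ss}}}
\newcommand{\Ainv}{A^{\mathrm{inv}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
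\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Rigidity for parabolic $G$-bundles]{Rigidity of the intersection theory of moduli spaces of parabolic $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira proved that descendent integrals on moduli spaces of parabolic vector bundles are determined by the rank one case, a wall-crossing formula, and the Weyl and Hecke symmetries. We prove a reconstruction theorem for every semisimple group which assumes neither a base case nor a wall-crossing formula. Up to one constant, the fundamental classes are characterized by their degree, by affine Weyl anti-symmetry, and by the requirement that their jumps across walls come, recursively, from Levi subgroups. If the jumps satisfy the Jacobi identity, we classify the solutions in all degrees. As applications we obtain the top Chern degree and Virasoro constraints for every semisimple group.
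\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g$ with a marked point $p$. The cohomology of the moduli spaces of stable bundles on $C$ of coprime rank and degree is generated by tautological classes, or descendents \cite{AB}. Their integrals were computed in rank two by Thaddeus \cite{Th}. Witten's general formulas \cite{Wi} were proved by Jeffrey--Kirwan \cite{JK} for vector bundles, and by Meinrenken \cite{Me} and Teleman--Woodward \cite{TW2} for other groups. Recent work treats strictly semistable vector bundles \cite{Bu1,BK,FT}.

One can also ask which properties characterize these numbers. Building on \cite{TW2,ST}, Moreira \cite[Theorem A]{Mo} showed that the integrals on moduli spaces of parabolic vector bundles on $(C,p)$ are determined by (0) the rank one case, (1) the wall-crossing formula, (2) the flag bundle formula and Weyl anti-symmetry, and (3) Hecke compatibility. The numerical content lies in (0) and (1), which prescribe exactly how the integrals change across a wall. The wall-crossing formalism has since been extended \cite{Bu2,KM}, but we know of no version of the reconstruction theorem that does without it.

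We show that the jumps can be left unknown. It is enough to say where they come from, and the symmetries then force their values. This holds for every semisimple structure group.

\subsection{Main results}
Let $G$ be semisimple of rank $\ell$. Let $\CM$ be the stack of $G$-bundles of a fixed topological type with a Borel reduction at $p$, and let $N=\dim\CM$. Parabolic weights are points $c$ of the alcove $\FA$ in the real Cartan subalgebra $\ft$. A periodic arrangement of walls cuts $\ft$ into chambers, and each wall has an associated Levi subgroup. A point on no wall is \emph{regular}. For regular $c$ in the interior $\FA^\circ$, the semistable locus $M(c)=\Mss(c)$ is smooth and proper and has a class $[M(c)]\in H_{2N}(\CM)$. This class records all descendent integrals on $M(c)$.

The affine Weyl group $\Wa$ acts on $\ft$ and on $H_*(\CM)$. A \emph{family} is a locally constant function $u$ from the regular points of $\ft$ to $H_*(\CM)$. We call it \emph{admissible} if the following hold.
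\begin{itemize}
\item[(Sym)] $u(wc)=\sgn(w)\,w\cdot u(c)$ for all $w\in\Wa$.
\item[(Levi)] The jump of $u$ across each wall is the pushforward of \emph{some} admissible family for the Levi subgroup of that wall.
\end{itemize}
For a torus, every homology class is admissible. An admissible family is \emph{coherent} if the classes at the end of this recursion can be chosen to satisfy the Jacobi identity (Definition \ref{def:adm}). These conditions do not mention stability or Euler classes. Let $\Ainv\subset H^*(\CM)$ be the algebra generated by the descendents of a point and of $1$-cycles of $C$ in the universal $G$-bundle.

\begin{thm}[Reconstruction without a wall-crossing formula]\label{A}
Let $G$ be semisimple and $g\ge1$.
\begin{enumerate}
\item The classes $[M(c)]$, for regular $c\in\FA^\circ$, extend to a coherent family $[M]$.
\item Every admissible family of degree $2N$ is a constant multiple of $[M]$, and every admissible family of larger degree is zero.
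\item The coherent families of arbitrary degree are exactly the families $D\cap[M]$ with $D\in\Ainv$.
\end{enumerate}
\end{thm}

So (Sym), (Levi) and a single non-zero integral determine all descendent integrals for all regular weights. For $g=0$ the spaces $M(c)$ are empty and all admissible families vanish, by Corollary \ref{cor:supp}. Part (2) fails if (Sym) is required only for the finite Weyl group or only for translations, or if (Levi) is not imposed recursively (Section \ref{sec:sharp}). We do not know whether coherence is needed in (3).

\begin{remark}
Theorem \ref{A} also covers reductive groups such as $\mathrm{GL}_r$. The cohomology of the rigidified stack is that of the adjoint group tensored with the cohomology of an abelian variety $J$, compatibly with Levi subgroups. Up to a constant, $[M(c)]$ is then tensored with $[J]$.

For $\mathrm{GL}_r$, (Sym) expresses the Weyl anti-symmetry of the $\mathbb P^1$-bundles that forget one step of the flag, together with its Hecke conjugates. We impose it along all facets of the alcove, whereas \cite{Mo} uses two regular vertices; a general group has no such vertices. The Lie bracket in the wall-crossing formula of \cite{Mo} is a pushforward along the direct sum map, so that formula is one particular way of satisfying (Levi). The classes for partial flags and non-regular weights in \cite[Sections 4--5]{Mo} are obtained from those considered here.
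\end{remark}

The main step is that the axioms detect semistability. A homology class is \emph{supported} on an open substack if it is pushed forward from it.

\begin{thm}\label{B}
Let $G$ be reductive and let $u$ be a family satisfying (Sym). Suppose that at each $c\in\FA$ lying on exactly one wall, the jump of $u$ is supported on $\Mss(c)$. Then $u(c)$ is supported on $\Mss(c)$ for every regular $c\in\FA$.
\end{thm}

Both applications in \cite{Mo} have analogues for all $G$. The first concerns the Chern degree of \cite{LMP}, where the case of general groups is raised as a question. For vector bundles it goes back to Earl--Kirwan \cite{EK}, and like theirs our proof is a degree count in a residue formula.

\begin{thm}\label{C}
Let $G$ be semisimple and $g\ge1$. Then $\int_{M(c)}D=0$ if $D$ has Chern degree less than $N+\ell(g-1)$. In Chern degree $N+\ell(g-1)$ the integrals are independent of $c$ and are not all zero.
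\end{thm}

The second extends the Virasoro constraints of \cite{BLM,Mo}. In Section \ref{sec:app} we attach an operator $\mathsf L_X$ on $H^*(\CM)$ to every Weyl-invariant polynomial vector field $X$ on $\ft$.

\begin{thm}\label{D}
Let $G$ be semisimple and $g\ge1$. Then $\int_{M(c)}\mathsf L_X(D)=0$ for all $X$ and $D$.
\end{thm}

\subsection{Ideas of the proofs}
We attach to a homology class a number measuring how much instability is needed to represent it. Purity of $H^*(\CM)$ makes this number a convex function of $c$. For a family as in Theorem \ref{B} we obtain a convex periodic function, which has to vanish (Section \ref{sec:max}). Uniqueness follows in Section \ref{sec:uniq}.

In Section \ref{sec:exist} we construct one admissible family by algebra alone. It is given by a residue form of Witten's formula, in the style of \cite{JK,Sz,BV,Bu1}, and we claim no novelty for the formula. Uniqueness identifies it with $[M]$ up to a constant, without any localization. This is the kind of proof hoped for in \cite[Remark 1.1]{Mo}. Part (3) is proved in Section \ref{sec:low} by commutative algebra.

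\subsection{Rank 2 example}
For $G=\mathrm{SL}_2$ the walls are the integers in $\ft=\BR$. The algebra $H^*(\CM)$ is freely generated by $x,\alpha$ in degree $2$ and $\psi_i,\bar\psi_i$ in degree $3$. A family satisfying (Sym) is determined by its value $u$ on $(0,1)$, which is anti-invariant under $(x,\alpha)\mapsto(-x,\alpha-x)$. Condition (Levi) says that $u(D(\alpha))-u(D(\alpha-x))$ depends only on the restriction of $D$ to the bundles $L\oplus L^{-1}$ with $\deg L=0$. Up to a constant there is one such $u$ of degree $6g-4$, and it satisfies Thaddeus' formula
\[u\big(x^je^{t(\alpha-x/2)}\big)=t^g\Res_{x=0}\frac{x^{j+1-2g}}{2\sinh(tx/2)}.\]

\section{Preliminaries on parabolic $G$-bundles}\label{sec:prel}

In this section and the next, $G$ is connected reductive. Homology and cohomology have real coefficients.

\subsection{Walls and Levi subgroups}
Fix a maximal torus and a Borel subgroup $T\subset B$. A root is positive if it is not a root of $B$. Let $m$ be the number of positive roots and $\Delta$ their product. Give $\ft=X_*(T)\otimes\BR$ a rational inner product invariant under the Weyl group $W$. Let $\Lambda$ be the coroot lattice and $\Wa=\Lambda\rtimes W$.

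A topological type of $G$-bundles is a coset $V\subset X_*(T)$ of $\Lambda$. The corresponding stack $\CM$ is smooth and connected of dimension $N=(g-1)\dim G+m$. The space of stability conditions is $\FS=V+\BR\Lambda$, and $\ell=\dim\FS$. The alcove
\[\FA=\{c\in\FS:\ 0\le\beta(c)\le1\text{ for all roots }\beta>0\}\]
is a fundamental domain for $\Wa$. If $G$ is semisimple, then $\FS=\ft$ and
\begin{equation}\label{eq:N}N+\ell=(2g-1)m+\ell g.\end{equation}

A \emph{flat} is a subspace $E\subset\ft$ spanned by coroots. A \emph{stratum} is a set $F=v+E$ with $v\in V$ and $E$ a flat. A \emph{wall} of $F$ is a stratum of codimension one in $F$, and a point of $F$ is \emph{regular} if it lies on no wall of $F$.

The coroots in $E$ are those of a Levi subgroup $L_F\supset T$, and $V\cap F$ is a coset of its coroot lattice. We write $\CM_F$, $W_F$, $\Delta_F$, etc.\ for the objects attached to $(L_F,V\cap F)$. Its space of stability conditions is $F$. Extension of structure group gives maps $\iota\colon\CM_{F'}\to\CM_F$ for $F'\subset F$. For $v\in V$, $\CM_v$ is the stack of $T$-bundles of degree $v$.

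\subsection{Descendents}
Let $\widetilde A$ be the algebra of polynomials in even variables $x\in\ft$, $a\in\FS$ and odd variables $\xi_i,\bar\xi_i\in\ft$, $1\le i\le g$. Their degrees are $2,0,1,1$. Let $R=\BR[x]$. For $P\in R$ set, in orthonormal coordinates,
\[\psi_i(P)=\sum_j\partial_jP\,\xi_i^j,\quad \bar\psi_i(P)=\sum_j\partial_jP\,\bar\xi_i^j,\quad
\alpha(P)=\sum_j\partial_jP\,a_j+\sum_{i,j,k}\partial_j\partial_kP\,\xi_i^j\bar\xi_i^k.\]
Together with $P$, these are the K\"unneth components of $P\big(x+\sum_i(\xi_i\gamma_i+\bar\xi_i\bar\gamma_i)+a\,\mathsf{pt}\big)$. Here $\gamma_i,\bar\gamma_i$ is a symplectic basis of $H^1(C)$ with $\bar\gamma_i\gamma_i=\mathsf{pt}$. At $a=v$ the argument of $P$ is the first Chern class of the universal $T$-bundle on $\CM_v\times C$.

Let $A\subset\widetilde A$ be generated by $R$ and by $\psi_i(P),\bar\psi_i(P),\alpha(P)$ for $P\in R^W$. The Jacobian of a system of basic invariants $P_k$ is a non-zero multiple of $\Delta$. Hence $A$ is freely generated over $R$ by the $\psi_i(P_k)$, the $\bar\psi_i(P_k)$, and those $\alpha(P_k)$ with $P_k$ non-linear. By \cite{AB,HS}, $H^*(\CM)$ is freely generated over $R=H^*(BT)$ by the corresponding K\"unneth components of characteristic classes. Thus
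\[H^*(\CM)=A,\]
the Hodge structure is pure, and pullback to $H^*(\CM_F)=A_F$ is restriction of $a$ to $F$. We regard homology classes as functionals on $A$, with $(D\cap u)(D')=u(DD')$. The algebra $\Ainv$ is generated by $P,\psi_i(P),\bar\psi_i(P)$ for $P\in R^W$. We put
\[\omega=\alpha\big(\tfrac12|x|^2\big)=\ip xa+\textstyle\sum_i\ip{\xi_i}{\bar\xi_i}.\]

An element $w\in\Wa$ acts on $a$ affinely, and on $x,\xi_i,\bar\xi_i$ through its linear part $\bar w$. This action preserves $A$ and fixes $\Ainv$. On homology we set $(w\cdot u)(D)=u(w^{-1}D)$. The subgroup $W$ acts on $A$ only through the coefficients $R$, so its anti-invariants lie in $\Delta A$. We write $\tau_\lambda$ for the substitution $a\mapsto a+\lambda$.

Let $s$ be the reflection in a facet of $\FA$. There is a $\mathbb P^1$-bundle $\pi\colon\CM\to\CM_s$ over the stack of torsors under the corresponding parahoric group scheme; see \cite{BS,He}. Trivialize a bundle on the formal disc at $p$, compatibly with its $B$-reduction, and reglue it by a representative of $s$ in the loop group. The result lies in the same fibre of $\pi$. On $T$-bundles this operation gives an isomorphism $\CM_v\to\CM_{sv}$ acting by $\bar s$ on $x,\xi_i,\bar\xi_i$. Since $V$ is Zariski dense in $\FS$, it follows that
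\begin{equation}\label{eq:pull}\pi^*H^*(\CM_s)\subset A^s.\end{equation}

\subsection{Stability}
For $0\ne\lambda\in X_*(T)$ let $P(\lambda)$ be the parabolic subgroup with roots $\beta(\lambda)\ge0$. A \emph{test} of $\CE\in\CM$ consists of such a $\lambda$ and a reduction of $\CE$ to $P(\lambda)$ whose fibre at $p$ meets the given $B$-reduction. If $v\in V$ represents the topological type of the associated Levi bundle, we say that the test has type $(\lambda,v)$ and \emph{degree} $\ip\lambda{v-c}$. For $c\in\FA$ put
\[\rho_c(\CE)=\max\Big(0,\ \sup_{\text{tests}}\frac{\ip\lambda{v-c}}{|\lambda|}\Big),\qquad\Mss(c)=\{\rho_c=0\}.\]
The function $c\mapsto\rho_c(\CE)$ is convex and $1$-Lipschitz.

\begin{proposition}\label{prop:HN}
Let $c\in\FA$. The function $\rho_c$ is upper semicontinuous. Its values lie in the closed discrete set of distances from $c$ to the strata. If $c\in F$, then $\iota(\Mss_F(c))\subset\Mss(c)$.
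\end{proposition}
\begin{proof}
For rational $c\in\FA^\circ$ we use the theory of the canonical reduction \cite{Be}, \cite[Section 2]{TW1}, \cite[Section 8]{AHH}. It says that $\rho_c$ is upper semicontinuous, and that for unstable $\CE$ the supremum is attained by a unique test, up to scaling $\lambda$. For this test $\lambda$ is a positive multiple of the projection of $v-c$ to $E^\perp$, where $E$ is the flat of the Levi subgroup of $P(\lambda)$. So $\rho_c(\CE)$ is the distance from $c$ to $v+E$.

By uniqueness, the optimal test of $\iota(\CE)$ is fixed by the connected centre of $L_F$, so it is induced from $L_F$. Hence $\rho_c(\iota\CE)$ can be computed using tests of $\CE$ only. These statements extend to all $c\in\FA$ by the Lipschitz property.
\end{proof}

Suppose $G$ is semisimple and $c\in\FA^\circ$ is rational. A bundle is \emph{stable} if all its tests have negative degree, and it suffices to check those with $P(\lambda)$ maximal. We use the following standard facts \cite{TW1,HS,AHH}. The stack $\Mss(c)$ has a proper good moduli space. Stable bundles are closed points of $\Mss(c)$, have finite automorphism groups, and remain stable for nearby weights. For regular $c$ all semistable bundles are stable, and $M(c)$ is a smooth proper Deligne--Mumford stack depending only on the chamber. It is irreducible of dimension $N$ if it is non-empty.

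\begin{lemma}\label{lem:stable}
If $G$ is semisimple, $g\ge1$ and $c\in\FA^\circ$, then stable bundles exist.
\end{lemma}
\begin{proof}
By Riemann--Roch, the stack of bundles with a test of type $(\lambda,v)$ has dimension
\[N-\sum_{\beta(\lambda)>0}\big(g-1+\beta(v)\big)-\#\{\beta<0:\beta(\lambda)>0\}
=N-\sum_{\beta(\lambda)>0}\big(g-1+\beta(v-c)+\{\beta(c)\}\big),\]
where $\{\beta(c)\}>0$ is the fractional part. If $P(\lambda)$ is maximal, $\sum_{\beta(\lambda)>0}\beta$ is a positive multiple of $\ip\lambda\cdot$. So the dimension is less than $N$ when the degree is non-negative. Countably many such stacks cannot cover $\CM$.
\end{proof}

\subsection{Admissible families}
Orient every flat, the zero flat positively. For a wall $F'$ of $F$, let $e$ be the unit normal of $F'$ in $F$ such that a positive basis for $F'$ followed by $e$ is positive for $F$. A \emph{family} on $F$ is a locally constant function $u$ on the regular points of $F$. If $c\in F'$ lies on no other wall of $F$, the \emph{jump} of $u$ at $c$ is $u(c+\epsilon e)-u(c-\epsilon e)$ for small $\epsilon>0$.

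A \emph{chain} is a sequence of strata $\ff=(\FS=F_\ell\supset\dots\supset F_k)$ with $\dim F_j=j$. It \emph{ends} at $F_k$, and it is \emph{complete} if $k=0$. We write $e_j$ for the normal of $F_{j-1}$ in $F_j$.

\begin{definition}\label{def:adm}
A \emph{system} assigns to each chain $\ff$, ending at $F$, a family $u_\ff$ on $F$ with values in $H_*(\CM_F)$, such that:
\begin{itemize}
\item[(Sym)] $u_\ff(wc)=\sgn(w)\,w\cdot u_\ff(c)$ for $w\in\Wa_F$;
\item[(Levi)] the jump of $u_\ff$ at $c\in F'$ is $\iota_*u_{(\ff,F')}(c)$, for each wall $F'$ of $F$.
\end{itemize}
A family $u$ on $\FS$ is \emph{admissible} if $u=u_{(\FS)}$ for some system. It is \emph{coherent} if the system can be chosen so that, for complete chains $\ff$ and $0<j<\ell$,
\begin{equation}\label{eq:jac}\sum_{F_{j+1}\supset F_j\supset F_{j-1}}u_\ff=0,\end{equation}
where $F_j$ varies and the other strata are fixed.
\end{definition}

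For iterated Lie brackets in type $A$, \eqref{eq:jac} is the Jacobi identity.

\section{A maximum principle}\label{sec:max}

\subsection{Instability of a homology class}
For a closed substack $Z$ of $\CM$ or $\CM_s$, let $K(Z)$ be the kernel of restriction of cohomology to the complement of $Z$. A homology class is supported on this complement if and only if it kills $K(Z)$.

\begin{lemma}\label{lem:pure}
For closed $Z,Z'\subset\CM$ we have $K(Z\cup Z')=K(Z)+K(Z')$ and $\pi_*K(Z)=K(\pi Z)$.
\end{lemma}
\begin{proof}
In a fixed degree we may pass to a large open substack of finite type, and then to a finite-dimensional approximation of this quotient stack. The space $K(Z)$ is the image of the Borel--Moore homology of $Z$. Both $H^*(\CM)$ and its summand $H^*(\CM_s)$ are pure. By strictness of the weight filtration, $K(Z)$ is therefore the image of the parts $W_{-k}H_k^{\mathrm{BM}}(Z)$ of lowest weight. A proper surjection is surjective on these parts; this follows from \cite[Section 8.2]{De} after compactifying. Apply this to $Z\sqcup Z'\to Z\cup Z'$ and to $Z\to\pi Z$.
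\end{proof}

For $u\in H_*(\CM)$ and $c\in\FA$ define the min-max value
\[\rho_c(u)=\inf\{r>0:\ u\text{ is supported on }\{\rho_c<r\}\}.\]
It is finite, because $u$ is supported on an open substack of finite type. It is $1$-Lipschitz in $c$, and
\begin{equation}\label{eq:ultra}\rho_c(u+u')\le\max(\rho_c(u),\rho_c(u')),\quad\text{with equality if }\rho_c(u)\ne\rho_c(u').\end{equation}
By Proposition \ref{prop:HN}, $\rho_c(u)$ is the distance from $c$ to some stratum, and it vanishes exactly when $u$ is supported on $\Mss(c)$.

\begin{lemma}\label{lem:convex}
The function $c\mapsto\rho_c(u)$ is convex on $\FA$.
\end{lemma}
\begin{proof}
If $u$ is supported on $\{\rho_c<r\}$ and on $\{\rho_{c'}<r'\}$, then it is supported on their intersection, by Lemma \ref{lem:pure}. For $0\le t\le1$ this intersection lies in $\{\rho_{tc+(1-t)c'}<tr+(1-t)r'\}$.
\end{proof}

\begin{lemma}\label{lem:refl}
Let $s$ be the reflection in a facet of $\FA$, and suppose $s\cdot u=-u$. If $c$ and $c_0=(c+sc)/2$ lie in $\FA$, then $\rho_{c_0}(u)\le\rho_c(u)$.
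\end{lemma}
\begin{proof}
By \eqref{eq:pull}, $u$ kills $\operatorname{im}\pi^*=\ker\pi_*$, so $u=u_0\circ\pi_*$. Suppose $u$ kills $K(Z)$ for $Z=\{\rho_c\ge r\}$. By Lemma \ref{lem:pure}, $u_0$ kills $K(\pi Z)$, and so $u$ kills $K(\pi^{-1}\pi Z)$. It remains to show that $\rho_{c_0}(\CE)\le r$ whenever the fibre of $\pi$ through $\CE$ misses $Z$.

Take a test of $\CE$ of type $(\lambda,v)$. On the formal disc at $p$, choose a section of the $P(\lambda)$-reduction whose value at $p$ lies in the $B$-reduction. Regluing by $s$ gives a point of the same fibre with a test of type $(\bar s\lambda,sv)$. Hence
\[2\ip\lambda{v-c_0}=\ip\lambda{v-c}+\ip{\bar s\lambda}{sv-c}<2r|\lambda|.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{B}}
If $\ell=0$ every bundle is semistable, so let $\ell>0$. The walls cut $\FA$ into closed cells $Q$. Let $u_Q$ be the value of $u$ on the interior of $Q$.

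\emph{Step 1: a continuous function.} If $Q$ and $Q'$ share a facet, then $\rho_c(u_Q-u_{Q'})=0$ on that facet, by hypothesis and continuity. Any two cells containing a point $c$ are joined by a sequence of cells containing $c$ in which consecutive cells share a facet. So $\rho_c(u_Q-u_{Q'})=0$ whenever $c\in Q\cap Q'$. By \eqref{eq:ultra}, the formula $\rho(c)=\rho_c(u_Q)$ for $c\in Q$ defines a continuous function on $\FA$. Extend it to a $\Wa$-invariant function on $\FS$.

\emph{Step 2: local convexity.} Let $c_0\in Q$ with $\rho(c_0)>0$. By \eqref{eq:ultra} and continuity, $\rho(c)=\rho_c(u_Q)$ for all $c\in\FA$ near $c_0$. If $c_0\in\FA^\circ$, Lemma \ref{lem:convex} shows that $\rho$ is convex near $c_0$.

Now let $c_0$ lie in the relative interior of a facet of $Q$ contained in the boundary of $\FA$, with reflection $s$. By (Sym), $u_Q+s\cdot u_Q$ is zero if $c_0$ is regular, and is otherwise the jump at $c_0$ up to sign. In both cases $\rho_{c_0}(u_Q+s\cdot u_Q)=0$. So $\rho(c)=\rho_c(u^-)$ for $c\in\FA$ near $c_0$, where $u^-=(u_Q-s\cdot u_Q)/2$. By Lemmas \ref{lem:convex} and \ref{lem:refl}, this function is convex and is non-decreasing along inward normals. Its even extension across the facet is therefore convex near $c_0$.

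\emph{Step 3: vanishing.} Take a line in $\FS$ that avoids all $\Wa$-translates of faces of cells of codimension at least two. On this line $\rho$ is continuous, non-negative, and locally convex wherever it is positive. So it is convex, and being bounded it is constant. A dense set of pairs of points lies on such lines, so $\rho$ is a constant $r$. If $r>0$, every point of $\FA$ is at distance exactly $r$ from one of finitely many strata other than $\FS$. This is impossible, since such points form a nowhere dense set. Hence $\rho=0$.\qed

\begin{corollary}\label{cor:supp}
Let $u$ be admissible. Then $u(c)$ is supported on $\Mss(c)$ for regular $c\in\FA$. If $c\in\FA$ lies on exactly one wall $F$, the jump at $c$ is pushed forward from $\Mss_F(c)$.
\end{corollary}
\begin{proof}
We use induction on $\ell$. A point $c$ as in the second statement is regular in $F$ and lies in $\FA_F$. So the second statement follows from the first one for $L_F$. The first then follows from Proposition \ref{prop:HN} and Theorem \ref{B}.
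\end{proof}

\section{Uniqueness}\label{sec:uniq}

From now on $G$ is semisimple and $g\ge1$.

\begin{proposition}\label{prop:uniq}
An admissible family of degree greater than $2N$ is zero. If $u$ is admissible of degree $2N$, there is a constant $\kappa$ such that $u(c)=\kappa[M(c)]$ for all regular $c\in\FA^\circ$.
\end{proposition}
\begin{proof}
By (Sym), a family is determined by its values on $\FA^\circ$. There $u(c)$ is pushed forward from $M(c)$, by Corollary \ref{cor:supp}. This proves the first statement, and shows that $u(c)=\kappa_c[M(c)]$ in degree $2N$.

Let $c_0\in\FA^\circ$ be a rational point on exactly one wall $F$, and let $c^\pm$ be nearby points on the two sides. By Lemma \ref{lem:stable} there is a $c_0$-stable bundle $\CE$. Let $D\in H^{2N}(\CM)$ be the class of its closure, which meets $\Mss(c_0)$ only in $\CE$. Since $\CE\in M(c^\pm)\subset\Mss(c_0)$, we have $\int_{M(c^\pm)}D=1/|\mathrm{Aut}\,\CE|$. Bundles induced from $L_F$ have infinite automorphism groups, so $\iota(\Mss_F(c_0))\subset\Mss(c_0)\setminus\{\CE\}$. By Corollary \ref{cor:supp}, the jump at $c_0$ kills $D$. Hence $\kappa_{c^+}=\kappa_{c^-}$.
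\end{proof}

The next lemma is our version of the affine Weyl argument in \cite[Section 7]{Mo}.

\begin{lemma}\label{lem:last}
Let $(u_\ff)$ be a system and $v\in V$. If $\iota_*u_\ff=0$ in $H_*(\CM)$ for all complete chains ending at $v$, then $u_{(\FS)}=0$.
\end{lemma}
\begin{proof}
We first claim that a functional $u$ on $A$ vanishes if, for some coroot $b$, it is invariant under $\tau_b$ and anti-invariant under the reflection $s_b\in W$. Let $\partial$ be the derivative in the variable $a$ along $b$. The polynomial $n\mapsto u(\tau_b^nD)$ is constant, so $u\circ\partial=0$. For $P\in R^W$, the derivative $\partial\alpha(P)=\sum_jb_j\partial_jP$ is divisible by $\ip bx$. So $\delta=\partial/\ip bx$ is a locally nilpotent derivation of $A$ with $\delta\omega=1$. It is surjective, because
\[D=\delta\Big(\sum_{n\ge0}\frac{(-1)^n}{(n+1)!}\,\omega^{n+1}\delta^nD\Big).\]
Thus $u$ kills $\ip bxA$, which contains $D-s_bD$. Therefore $u(D)=u(s_bD)=-u(D)$, as claimed.

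The families $\iota_*u_\ff$ are the iterated jumps of $u_{(\FS)}$. By translation symmetry they vanish for all complete chains. Suppose $\ff$ is not complete and they vanish for all longer chains. Then $\iota_*u_\ff$ has no jumps, so it is constant, and it is zero by (Sym) and the claim. The lemma follows by induction.
\end{proof}

\section{Construction of an admissible family}\label{sec:exist}

\subsection{Residues and lattice sums}
Let $\widehat R_\Delta=\BR[[x]][1/\Delta]$. For a basis $b=\{b_1,\dots,b_\ell\}$ of $\ft$ consisting of positive coroots, put $q_b=|\det b|/\prod_j\ip{b_j}x$. By Brion--Vergne \cite[Section 2]{BV}, $\widehat R_\Delta$ is the direct sum of the span of the $q_b$ and the span of all partial derivatives. Choose a set $\CB$ such that $(q_b)_{b\in\CB}$ is a basis of the first summand. Let $\Res_b$ be the dual functionals, extended by zero on derivatives. They see only the terms of polynomial degree $-\ell$ in $x$.

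Let $\ff=(F_\ell\supset\dots\supset F_k)$ be a chain. Suppose $b$ can be ordered so that $b_1,\dots,b_j$ are parallel to $F_j$ for all $j\ge k$. Then we put $\varepsilon_\ff(b)=\prod_{j>k}\operatorname{sign}\ip{b_j}{e_j}$ and $b_\ff=\{b_1,\dots,b_k\}$. Otherwise we put $\varepsilon_\ff(b)=0$.

For complete $\ff$ let $x_j=\ip{e_j}x$, and let $\Res_\ff$ be the coefficient of $(x_1\cdots x_\ell)^{-1}$ in the expansion for $|x_1|\ll\dots\ll|x_\ell|$. Then $\Res_\ff q_b=\varepsilon_\ff(b)$. Indeed, if $b$ can be ordered as above, its matrix is triangular. If not, then for some $j$ all terms of $q_b$ have degree greater than $-j$ in $x_1,\dots,x_j$. As $\Res_\ff$ kills derivatives, we get
\begin{equation}\label{eq:res}\Res_\ff=\sum_{b\in\CB}\varepsilon_\ff(b)\Res_b.\end{equation}

Let $\mathcal Q$ be the space of expressions $De^\omega$ with $D\in\widetilde A\otimes_R\widehat R_\Delta$. The group $\Wa$ acts on it, with $\tau_\lambda(De^\omega)=\tau_\lambda(D)e^{\ip\lambda x}e^\omega$. If $\lambda$ is a coroot, then $1-\tau_\lambda$ is bijective on $\mathcal Q$. This is because $1-e^{\ip\lambda x}$ is a unit and $\tau_\lambda$ is locally unipotent on polynomials in $a$.

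For a set $b$ of independent coroots let $\square_b=\sum_j[0,1)b_j$. For $\varphi\in\mathcal Q$ define
\[\Sigma_{b,c}(\varphi)=\sum_{v\in V\cap(c-\square_b)}\Big(\prod_j(1-\tau_{-b_j})^{-1}\varphi\Big)\Big|_{a=v}.\]
This is the sum of $\varphi$ over the points of $V$ in the cone $c-\sum_j\BR_{\ge0}b_j$, regularized as a geometric series. Let $\int$ denote the coefficient of $\prod_{i,j}\xi_i^j\bar\xi_i^j$. For a chain $\ff$ ending at $F$ and regular $c\in F$, set
\begin{equation}\label{eq:U}
U_\ff(c)(\varphi)=\sum_{b\in\CB}\varepsilon_\ff(b)\Res_b\Big(\Delta^{1-2g}\int\Sigma_{b_\ff,c}(\varphi)\Big).
\end{equation}
This is locally constant in $c$ and depends only on the restriction of $\varphi$ to $a\in F$. For fixed $\varphi$, it vanishes on $h\varphi$ once $h\in\BR[[x]]$ has high enough order. If $\ff$ is complete and ends at $v$, then \eqref{eq:res} gives
\begin{equation}\label{eq:U0}U_\ff(\varphi)=\Res_\ff\Big(\Delta^{1-2g}\int\varphi|_{a=v}\Big).\end{equation}
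For $w\in\Wa$, both the orientation and $\Delta^{1-2g}$ change by $\sgn(w)$. Hence
\begin{equation}\label{eq:W0}U_{w\ff}(w\varphi)=U_\ff(\varphi)\quad\text{for complete }\ff.\end{equation}

\begin{lemma}\label{lem:U}
The jump of $U_\ff$ across a wall $F'$ of $F$ is $U_{(\ff,F')}$. Moreover, $U_\ff(wc)(w\varphi)=\sgn(w)U_\ff(c)(\varphi)$ for $w\in\Wa_F$.
\end{lemma}
\begin{proof}
Let $b$ be a basis of coroots for the direction of $F$. The sum $\Sigma_{b,c}$ changes across $F'$ only if $F'$ is parallel to $b'=b\setminus\{b_j\}$ for some $j$. When $c$ crosses $F'$ in the direction of $b_j$, the set $V\cap(c-\square_b)$ gains the points $v\in V\cap(c-\square_{b'})$ and loses the points $v-b_j$. So the change is $\Sigma_{b',c}$, which proves the first statement.

The second statement is clear for translations. For $w\in W_F$ consider the difference $\sgn(w)U_\ff(wc)(w\varphi)-U_\ff(c)(\varphi)$. By the first statement, its iterated jump down to any stratum is a family on that stratum, equivariant under its translation lattice. The iterated jumps down to points vanish by \eqref{eq:W0}, since $w$ changes the orientation of $F$ by $\sgn(w)$. On a stratum of positive dimension, an equivariant family without jumps is a constant functional killing $(1-\tau_\lambda)\mathcal Q=\mathcal Q$ for some coroot $\lambda$. By induction on dimension, the difference is zero.
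\end{proof}

\subsection{Vanishing above the dimension}
To remove the factor $e^\omega$ we need the following.

\begin{proposition}\label{prop:van}
If $\ff$ ends at $F$ and $D\in A_F$ is homogeneous of degree greater than $2N$, then $U_\ff(c)(De^\omega)=0$.
\end{proposition}
\begin{proof}
We use induction on $k=\dim F$. Take orthonormal coordinates whose first $k$ axes are parallel to $F$.

\emph{The case $k=0$.} By \eqref{eq:N}, the argument of $\Res_\ff$ in \eqref{eq:U0} has order in $x$ at least $(1-2g)m+\frac12\deg D-\ell g>-\ell$.

\emph{The case $k=1$.} Let $b$ be the positive coroot parallel to $F$, and let $v$ be the point of $V\cap(c-[0,1)b)$. By \eqref{eq:res},
\[U_\ff(c)(\varphi)=\pm\Res_{(\ff,v)}\Big(\Delta^{1-2g}\int\big((1-\tau_{-b})^{-1}\varphi\big)\big|_{a=v}\Big).\]
Write $\omega=\omega_1+\omega'$ with $\omega_1=x_1a_1+\theta$ and $\theta=\sum_i\xi^1_i\bar\xi^1_i$. The algebra $A_F$ is spanned by elements $D=\omega_1^h\,x_1^{j+n}\zeta D'$ with $h,j\ge0$. Here $\zeta$ is a product of $n$ of the $2g$ variables $\xi_i^1,\bar\xi_i^1$, and $D'$ is a monomial in the other coordinates of $x,\xi_i,\bar\xi_i$.

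We have $\omega_1^he^{\omega_1}=\partial_t^he^{t\omega_1}|_{t=1}$. Integrating $\zeta e^{t\theta}$ over the $\xi_i^1,\bar\xi_i^1$ gives a multiple of $t^{g-n/2}$ if $n$ is even, and zero otherwise. The lattice sum contributes
\[\frac{e^{tx_1v_1}}{1-e^{-t\ip bx}}=\sum_{r\ge-1}C_r\,(tx_1)^r.\]
So $U_\ff(c)(De^\omega)$ is a linear combination of the terms
\[\partial_t^h\,t^{g-n/2+r}\big|_{t=1}\cdot\Res_{(\ff,v)}\Big(\Delta^{1-2g}x_1^{j+n+r}\int D'e^{\omega'}\Big),\qquad r\ge-1,\]
where the integral is over the remaining odd variables.

If $g-n/2+r<0$, then $n=2g$ and $r=-1$. There is then no pole along $x_1=0$, and the residue vanishes. Otherwise the first factor vanishes unless $h\le g-n/2+r$. In that case
\[\tfrac12\deg D=h+j+\tfrac32n+\tfrac12\deg D'\le g+j+n+r+\tfrac12\deg D'.\]
The argument of the residue therefore has order at least
\[(1-2g)m+j+n+r+\tfrac12\deg D'-(\ell-1)g\ \ge\ \tfrac12\deg D-N-\ell\ >\ -\ell,\]
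and again the residue vanishes.

\emph{The case $k\ge2$.} For $D\in A_F$ of degree greater than $2N$ put $f(D)=U_\ff(c)(De^\omega)$. By induction and Lemma \ref{lem:U}, $f$ is independent of $c$. So it is anti-invariant under $W_F$, and $f(\tau_\lambda(D)e^{\ip\lambda x})=f(D)$ for $\lambda\in\Lambda_F$. The left side is polynomial in $\lambda$. Differentiating gives
\begin{equation}\label{eq:ward}f\big((\partial/\partial a_j+x_j)D\big)=0\qquad(j\le k,\ \deg D>2N).\end{equation}

Choose basic invariants $P_1,\dots,P_k$ of $W_F$ in the variables $x_1,\dots,x_k$, with $P_1=\frac12\sum_{j\le k}x_j^2$. The cofactors of the Jacobian matrix give homogeneous $z_1,\dots,z_k\in R$, all of one degree, with $\sum_jz_j\partial_jP_i=\delta_{ik}\Delta_F$. In terms of the free generators of $A_F$, the derivation $Z=\sum_jz_j\,\partial/\partial a_j$ equals $\Delta_F\,\partial/\partial\alpha(P_k)$. So its image is $\Delta_FA_F$.

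Since $k\ge2$ we have $\sum_jz_jx_j=0$, and hence
\[ZD=\sum_j(\partial/\partial a_j+x_j)(z_jD).\]
The elements $z_jD$ have the same degree as $ZD$. By \eqref{eq:ward}, $f$ kills $\Delta_FA_F$ in degrees greater than $2N$. This subspace contains all anti-invariants of $W_F$ in those degrees, so $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}, parts (1) and (2)}
Define $\mu_\ff(c)\in H_{2N}(\CM_F)$ by
\[\mu_\ff(c)(D)=U_\ff(c)(De^\omega),\qquad D\in A_F,\ \deg D=2N.\]
By Proposition \ref{prop:van}, an extra factor $e^{\ip\lambda x}$ does not change the right side. So Lemma \ref{lem:U} shows that $(\mu_\ff)$ is a system. It satisfies \eqref{eq:jac} because the signs $\varepsilon_\ff(b)$ do. Indeed, as $F_j$ varies either no chain contributes or two do, and these two differ by exchanging $b_j$ and $b_{j+1}$.

To see that $\mu=\mu_{(\FS)}$ is not zero, take
\[D_0=\Delta\prod_{i=1}^{g-1}\prod_{k=1}^\ell\psi_i(P_k)\bar\psi_i(P_k).\]
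This class has degree $2N$ and is a non-zero multiple of $\Delta^{2g-1}\prod_{i<g}\prod_j\xi_i^j\bar\xi_i^j$. So $\mu(c)(D_0)$ is a non-zero multiple of $\sum_b\Res_b\Sigma_{b,c}(e^{\ip xa})$. The set $V\cap(c-\square_b)$ has $|\det b|/\operatorname{covol}\Lambda$ elements, so
\begin{equation}\label{eq:lead}\Sigma_{b,c}\big(e^{\ip xa}\big)=\frac{q_b}{\operatorname{covol}\Lambda}+\text{terms of higher order}.\end{equation}
The sum is therefore $|\CB|/\operatorname{covol}\Lambda\ne0$.

By Proposition \ref{prop:uniq} there is a constant $\kappa\ne0$ such that
\begin{equation}\label{eq:witten}\kappa\int_{M(c)}D=U_{(\FS)}(c)(De^\omega)\end{equation}
for all regular $c\in\FA^\circ$ and all $D$ of degree $2N$. Part (1) follows with $[M]=\mu/\kappa$. Part (2) is now Proposition \ref{prop:uniq}.\qed

\section{Families of arbitrary degree}\label{sec:low}

\subsection{Proof of Theorem \ref{A}, part (3)}
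Cap product with $\Ainv$ preserves systems and the identity \eqref{eq:jac}. So each $D\cap[M]$ is coherent. For the converse, fix $v\in V$ and identify the strata through $v$ with flats. We let $W$ act as the stabilizer of $v$ in $\Wa$.

For a flat $E$, let $O_E\subset A_v$ be generated by $R$ and by $\psi_i(P),\bar\psi_i(P)$ for $P\in R^{W_E}$. It is the exterior algebra of a free $R$-module. We have $O_E\subset O_{E'}$ for $E\supset E'$. Also $O_0=A_v$, and $O:=O_\ft$ equals $R\otimes_{R^W}\Ainv$. Consider the $W$-equivariant complex of $O$-modules
\[\CC^n=\bigoplus_{\ft=E_0\supsetneq E_1\supsetneq\dots\supsetneq E_n}O_{E_n}\quad(0\le n\le\ell),\qquad
(df)_{E_1\dots E_{n+1}}=\sum_{i=1}^{n+1}(-1)^if_{E_1\dots\widehat{E_i}\dots E_{n+1}}.\]
Let $\CN=H^\ell(\CC)$. An element of the graded dual $\CN^\vee$ is a tuple of classes $u_\fh\in H_*(\CM_v)$, indexed by the complete chains ending at $v$, with two properties. It satisfies \eqref{eq:jac}, and $u_\fh$ kills $O_E$ when $E$ is the line in $\fh$.

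\begin{lemma}\label{lem:cyclic}
The $\Ainv$-module $(\CN^\vee)^W$ is generated by one element of homological degree $2N$.
\end{lemma}
\begin{proof}
We first show that $\CC$ is acyclic after localizing at any point $y\ne0$ of $\ft\otimes\mathbb C$. Let $r(E)$ be the span of the coroots in $E$ orthogonal to $y$; note that $r(\ft)\ne\ft$. The Jacobian of basic invariants of $W_E$ with respect to those of $W_{r(E)}$ is a non-zero multiple of $\Delta_E/\Delta_{r(E)}$. This is a unit at $y$, so $O_E$ and $O_{r(E)}$ agree there. Filter the localized complex by $\dim r(E_n)$. The graded pieces are sums of complexes $(O_X)_y\otimes\mathcal D_X$ for flats $X\subset r(\ft)$, where $\mathcal D_X$ is the complex of real cochains on sequences with $r(E_n)=X$.

For $X\subset r(\ft)$, the conditions $r(E_n)\supset X$ and $E_n\supset X$ are equivalent. The sequences satisfying them give the augmented cochain complex of the poset $\{E:X\subset E\ne\ft\}$. This complex is acyclic, since the poset has a least element. It is filtered by the $\mathcal D_Y$ with $X\subset Y\subset r(\ft)$. By descending induction on $X$, every $\mathcal D_X$ is acyclic.

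Thus $\CC$ is a complex of finite free $R$-modules, of length $\ell=\dim R$, whose cohomology has finite length. By the acyclicity lemma \cite{PS} it is a free resolution of $\CN$. Let $\Omega=R\,dx_1\wedge\dots\wedge dx_\ell$. Graded local duality gives a surjection
\[\operatorname{Hom}_R(O,\Omega)\twoheadrightarrow\operatorname{Ext}_R^\ell(\CN,\Omega)=\CN^\vee,\]
compatible with $O$, $W$ and the grading.

The source is generated over $O$ by the map $\nu$ which takes the coefficient of $\prod_{i,k}\psi_i(P_k)\bar\psi_i(P_k)$ and multiplies it by $dx_1\wedge\dots\wedge dx_\ell$. This $\nu$ is anti-invariant, of homological degree $2g(2m+\ell)-2\ell=2N+2m$. The anti-invariants of $O$ are $\Delta\Ainv$. So $(\CN^\vee)^W$ is generated over $\Ainv$ by $\Delta\nu$, which has degree $2N$.
\end{proof}

Let $(u_\ff)$ be a system satisfying \eqref{eq:jac}, and let $u=u_{(\FS)}$. Suppose $\ff$ ends at a line $v+E$. The two chambers of this line next to $v$ differ by translation by a coroot, and $O_E\subset A_{v+E}$ is fixed by translations. So the jump $u_{(\ff,v)}$ kills $O_E$. Hence the classes $u_\fh$ at $v$ define an element of $\CN^\vee$.

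Average this element over $W$. The pushforwards $\iota_*u_\fh\in H_*(\CM)$ do not change. Indeed, they are iterated jumps of $u$, and $\iota_*u_{w\fh}=w\cdot\iota_*u_\fh$ because the sign in (Sym) cancels the change of orientation.

The tuple $(\mu_\fh)$ lies in $(\CN^\vee)^W$ by \eqref{eq:W0}. It has degree $2N$, and it is non-zero by Lemma \ref{lem:last}. By Lemma \ref{lem: cyclic-dummy}\unskip
\end{document}
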